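\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ov}{\overline}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cl}[1]{{}^{c}(#1)}
\newcommand{\av}{\mathsf{m}_{p}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The second coefficient in mixed signature]
{A short computation of the second coefficient of the Bergman kernel
in mixed signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wen Lu's formula for the second coefficient
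$\bb_1$ of the Bergman kernel of the Hodge-Dolbeault operator, for a
line bundle with non-degenerate curvature of any signature. Commutators
with the Laplacian determine all blocks of $\bb_1$ but one. The last
block is obtained from the others by the equality of two mixed partial
derivatives, Schur's lemma, and a dimension count on products of
projective lines.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The Bergman kernel of the powers of a positive line bundle has an
asymptotic expansion on the diagonal, by work of Tian \cite{Tian},
Catlin \cite{Catlin} and Zelditch \cite{Zelditch}. Its first
coefficients were found by Z.~Lu \cite{ZLu}. Dai, Liu and Ma \cite{DLM}
extended the expansion to spin$^c$ Dirac operators, and Ma and Marinescu
\cite{MM08} gave a recursive method for computing the coefficients.

If the curvature is non-degenerate but indefinite, harmonic
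$(0,q)$-forms take the place of holomorphic sections. The expansion is
then due to Ma and Marinescu \cite{MM06} and to Berman and Sj\"ostrand
\cite{BS}. Its second coefficient was computed by W.~Lu \cite{Lu} with
the method of \cite{MM06,MM08}. Independently, Hsiao \cite{Hsiao} found
by stationary phase the trace of this coefficient for weights on
Euclidean $\mathbb{C}^n$. Here we give a new proof of W.~Lu's formula.

Let $(X,J)$ be a compact complex manifold of dimension $n$. Let $(L,h^L)$
and $(E,h^E)$ be holomorphic Hermitian bundles on $X$, with $L$ of rank
one, and let $R^L$, $R^E$ be their Chern curvatures. We assume that
$\omega=\frac{\ii}{2\pi}R^L$ is non-degenerate of signature $(q,n-q)$.
Choose a smooth subbundle $W\subset T^{(1,0)}X$ of rank $q$ on which
$R^L$ is negative, and let $W^\perp$ be its $\omega$-orthogonal
complement. Let $\bJ$ be the almost complex structure equal to $-\ii$ on
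$W$ and to $\ii$ on $W^\perp$. We use the Riemannian metric
$g^{TX}=\omega(\cdot,\bJ\cdot)$, extended to a $\mathbb{C}$-bilinear
form $\langle\cdot,\cdot\rangle$, and we put
$\Theta=\langle J\cdot,\cdot\rangle$. The volume form
$dv_X=(-1)^q\omega^n/n!$ does not depend on $W$.

Put $F=\Lambda^q(T^{*(0,1)}X)\otimes E$, and let $I$ be the orthogonal
projection of $F$ onto $\det(\ov W^*)\otimes E$. Let
$D_p=\sqrt2(\ov\partial+\ov\partial^*)$ be the Hodge-Dolbeault operator
of $L^p\otimes E$. We write $P^{0,q}_p(x,y)$ for the kernel, with respect
to $dv_X$, of the orthogonal projection onto the harmonic $(0,q)$-forms.
The coefficient $\bb_1$ is defined by the following existence theorem;
see \cite[Th.\,1.4 and 1.7]{MM06} and \cite[\S8.2]{MM07}.

\begin{thm}[Ma-Marinescu]\label{t:exp}
There is a smooth section $\bb_1$ of $\End(F)$ such that, uniformly
on $X$,
\begin{equation}\label{e:exp}
P^{0,q}_p(x,x)=p^nI+p^{n-1}\bb_1(x)+O(p^{n-2}).
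\end{equation}
If the metrics depend smoothly on parameters, \eqref{e:exp} may be
differentiated with respect to them. Moreover, $\bb_1(x)$ is a universal
polynomial in the Riemann curvature, $R^E$, $d\Theta$, $R^L$ and finitely
many of their derivatives at $x$.
\end{thm}

Repeated indices are summed, with the ranges
\[
1\leqslant i,j\leqslant q<k,l\leqslant n,\qquad
1\leqslant a,b,m\leqslant n,\qquad 1\leqslant\mu\leqslant 2n .
\]
Let $\{e_\mu\}$ be an orthonormal frame of $TX$. Let $\{v_j\}$ and
$\{v_k\}$ be unitary frames of $W$ and $W^\perp$. Then $u_j=\ov v_j$,
$u_k=v_k$ is a unitary frame of the $\ii$-eigenbundle of $\bJ$. Upper
indices denote dual frames, so that $R^L=2\pi\,u^a\wedge\ov u^a$. For a
form $\gamma$ we set
\[
\kappa\gamma=\gamma(u_m,\ov u_m,\cdot,\dots,\cdot).
\]
This contraction depends only on $\omega$. So does the Chern curvature
$R^{\det}=\Tr[R^{T^{(1,0)}X}]$ of $\det(T^{(1,0)}X)$, since the metric of
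this bundle is determined by $dv_X$.

Put $T_{as}=-\ii(\partial-\ov\partial)\Theta$, so that
$dT_{as}=2\ii\,\partial\ov\partial\Theta$. Let $\nabla^{TX}$ be the
Levi-Civita connection. The Bismut connection is given by
$\langle\nabla^B_UV,Y\rangle=\langle\nabla^{TX}_UV,Y\rangle
-\frac12T_{as}(U,V,Y)$. It preserves $g^{TX}$ and $J$ \cite{Bismut}, and
we call its curvature $R^B$. Finally, set
\begin{align*}
(\nabla^B\nabla^B\bJ)_{(U,V)}
&=\nabla^B_U\nabla^B_V\bJ-\nabla^B_{\nabla^{TX}_UV}\bJ,\\
P(U,V)&=\tfrac12\langle(\kappa R^B)U,V\rangle
+\big(\tfrac14\kappa\,dT_{as}+\tfrac12R^{\det}+R^E\big)(U,V),\\
\sigma&=\tfrac12\kappa R^E+\tfrac14\kappa R^{\det}
+\tfrac1{16}\kappa^2dT_{as}.
\end{align*}

\begin{thm}[W.~Lu]\label{t:main}
We have $\pi\Tr|_{\Lambda^q(T^{*(0,1)}X)}[\bb_1]=\sigma$, and
\begin{equation}\label{e:main}
\begin{split}
\pi\bb_1={}&\Big[\sigma-\frac1{144}\sum_{a,b}
\big|(\nabla^B_{u_a}\bJ)u_b\big|^2\Big]I+\mathcal{B}+\mathcal{B}^*\\
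&+\frac1{72}\big\langle(\nabla^B_{u_m}\bJ)u_j,u_k\big\rangle
\big\langle(\nabla^B_{\ov u_m}\bJ)\ov u_i,\ov u_l\big\rangle\,
\ov u^l\wedge i_{u_i}\,I\,u^j\wedge i_{\ov u_k},
\end{split}
\end{equation}
where
\begin{equation}\label{e:B}
\begin{split}
\mathcal{B}={}&-\frac14\Big[P(\ov u_j,\ov u_k)-\frac{\ii}3
\big\langle(\nabla^B\nabla^B\bJ)_{(u_m,\ov u_m)}\ov u_j,\ov u_k
\big\rangle\Big]\ov u^k\wedge i_{u_j}I\\
&+\Big[\frac1{64}dT_{as}(\ov u_i,\ov u_j,\ov u_k,\ov u_l)
-\frac1{48}\big\langle(\nabla^B_{u_m}\bJ)\ov u_i,\ov u_l\big\rangle
\big\langle(\nabla^B_{\ov u_m}\bJ)\ov u_j,\ov u_k\big\rangle\Big]\\
&\qquad\times\ov u^k\wedge\ov u^l\wedge i_{u_i}i_{u_j}I.
\end{split}
\end{equation}
\end{thm}

\begin{rem}
This is \cite[Th.\,0.3]{Lu}. The printed formula (arXiv version) differs
from ours in three places.

(i) Its two products with coefficients $\frac18\cdot\frac1{15}$ and
$\frac18\cdot\frac1{10}$ are equal, by the exchange
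$(i,l)\leftrightarrow(j,k)$. We have added them.

(ii) It spells out $\mathcal{B}^*$, and its last sum has $u^i\wedge u^j$
where the adjoint has $u^j\wedge u^i$. Since $\bb_1$ is self-adjoint,
this is a misprint.

(iii) It writes the last term of $\sigma$ as
$-\frac1{16}\Lambda_\omega(d(\Lambda_\omega T_{as}))$. The proof of
\cite[Lemma 1.6]{Lu} evaluates this expression as
$\frac18\kappa\,d\kappa T_{as}$, which equals
$\frac1{16}\kappa^2dT_{as}$. Indeed, for forms $\gamma$ of degree $2$,
$3$, $4$ respectively,
\begin{equation}\label{e:contr}
\begin{gathered}
\gamma\wedge\frac{\omega^{n-1}}{(n-1)!}
=-\ii\,\kappa\gamma\,\frac{\omega^n}{n!},\qquad
\gamma\wedge\frac{\omega^{n-2}}{(n-2)!}
=-\ii\,\kappa\gamma\wedge\frac{\omega^{n-1}}{(n-1)!},\\
\gamma\wedge\frac{\omega^{n-2}}{(n-2)!}
=-\frac12\,\kappa^2\gamma\,\frac{\omega^n}{n!},
\end{gathered}
\end{equation}
and it suffices to apply $d$ to the second identity. With the usual
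normalization $\Lambda_\omega=-\ii\,\kappa$ in all degrees, the constant
$-\frac1{16}$ must be read as $-\frac18$.
\end{rem}

The proof in \cite{Lu} expands the rescaled operator to second order in
normal coordinates, evaluates a six-term resolvent formula on Gaussian
kernels, and compares the Bismut and Levi-Civita curvatures. None of
these steps occurs below. Besides standard Hodge theory, we quote only
Theorem \ref{t:exp} and Bismut's Lichnerowicz formula, which are also
the starting point of \cite{Lu}. The case $q=0$ is not assumed.

Section \ref{s:alg} contains the pointwise algebra. In Section
\ref{s:blocks} we find every block of $\bb_1$ except $I\bb_1I$, using that
a commutator with $D_p^2$ has expectation zero on harmonic forms. In
Section \ref{s:trace} we show that these blocks dictate how the trace of
$\bb_1$ depends on $W$. What is left is an invariant of the group
$U(q,n-q)$, which one family of examples determines.

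The individual tools are classical. Vanishing expectations of commutators
are the hypervirial identities of quantum mechanics \cite{Hirsch}. The
identity \eqref{e:form} is of the kind used for spectral gaps in
\cite{GU,MM06}, and covariant derivatives serve as ladder operators for
instance in \cite{Charles}. The variation of the $L^2$-metric on the
determinant of cohomology appears in \cite{RS,Don}. Scaling, invariant
theory and evaluation on examples are the method of Gilkey and of
Atiyah, Bott and Patodi \cite{ABP}; see \cite{AH} for invariant theory
applied to the Bergman kernel of a positive bundle.

\section{The Lichnerowicz formula and the number operator}\label{s:alg}

In this section we write $D_p^2$ in terms of a number operator $N$ and
differentiate the projection $I$. We denote by $T'$ and $T''$ the
eigenbundles of $\bJ$, spanned by the $u_a$ and the $\ov u_a$.

\subsection{The number operator}
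For an endomorphism $Q$ of $TX\otimes\mathbb{C}$ commuting with $J$, put
$\lambda(Q)=\langle Qv_a,\ov v_b\rangle\,\ov v^b\wedge i_{\ov v_a}$. Set
\[
N=q-\ii\,\lambda(\bJ),\qquad
\ve_{kj}=\ov u^k\wedge i_{u_j}=\ov v^k\wedge i_{\ov v_j}.
\]
On $F$, the operator $N$ multiplies a monomial in the $\ov v^a$ by twice
the number of its factors $\ov v^k$ with $k>q$. Thus its eigenvalues are
even and non-negative, and $I$ is the projection onto its kernel. Put
$I^\perp=1-I$. The $\ve_{kj}$ commute with each other,
$[N,\ve_{kj}]=2\ve_{kj}$, and
$\ve_{li}\ve_{kj}=\ov u^k\wedge\ov u^l\wedge i_{u_i}i_{u_j}$. We have
\begin{equation}\label{e:lambda}
\lambda(Q)=\langle Q\ov u_j,\ov u_k\rangle\ve_{kj}
+\langle Qu_k,u_j\rangle\ve_{kj}^*+\lambda_0(Q),
\end{equation}
where $\lambda_0(Q)$ commutes with $N$, and vanishes if $Q$ anticommutes
with $\bJ$.

The Clifford action is $c(v_a)=\sqrt2\,\ov v^a\wedge$,
$c(\ov v_a)=-\sqrt2\,i_{\ov v_a}$. It extends to forms by
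$\cl{e^{\mu_1}\wedge\dots\wedge e^{\mu_r}}=c(e_{\mu_1})\cdots
c(e_{\mu_r})$ for distinct indices. One has $\cl{R^L}=4\pi N-2\pi n$ and,
for each fixed $a$,
\[
\cl{u^a}I=0,\qquad \cl{u^a\wedge\ov u^a}I=-I,\qquad
\cl{\ov u^j\wedge\ov u^k}=2\ve_{kj}.
\]
Let $\alpha$ and $\beta$ be forms of bidegree $(1,1)$ and $(2,2)$ with
respect to $J$. Checking on monomials in the $u^a$, $\ov u^a$, we get
\begin{equation}\label{e:cliff}
\begin{split}
I^\perp\,\cl{\alpha}I&=2\alpha(\ov u_j,\ov u_k)\ve_{kj}I,\\
I^\perp\,\cl{\beta}I&=-2(\kappa\beta)(\ov u_j,\ov u_k)\ve_{kj}I
+\beta(\ov u_i,\ov u_j,\ov u_k,\ov u_l)\ve_{li}\ve_{kj}I.
\end{split}
\end{equation}

\subsection{The Lichnerowicz formula}
Let $\nabla$ be the Hermitian connection on $F\otimes L^p$ induced by the
Clifford connection of $\nabla^B$ and the Chern connections of
$\det(T^{(1,0)}X)$, $L$ and $E$. It satisfies
$[\nabla_U,\lambda(Q)]=\lambda(\nabla^B_UQ)$. Its curvature is $pR^L+R^F$,
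where $R^F=\lambda(R^B)+R^E$ up to a scalar $2$-form. Put
$\nabla^2_{U,V}=\nabla_U\nabla_V-\nabla_{\nabla^{TX}_UV}$ and
$\Delta=-\nabla^2_{e_\mu,e_\mu}$, and let $H$ be the restriction of
$D_p^2$ to $(0,q)$-forms. Bismut's formula (\cite[Th.\,2.3]{Bismut},
\cite[(1.4.29)]{MM07}) states that
\begin{equation}\label{e:lich}
\begin{split}
H&=\Delta+p(4\pi N-2\pi n)+\Psi,\\
\Psi&=\cl{R^E+\tfrac12R^{\det}}-\tfrac14\cl{dT_{as}}
+\tfrac14r^X-\tfrac18|T_{as}|^2,
\end{split}
\end{equation}
with $r^X$ the scalar curvature. Since
$\Delta=-2\nabla^2_{u_m,\ov u_m}+2\pi np+\kappa R^F$, we have
\[
H=-2\nabla^2_{u_m,\ov u_m}+4\pi pN+\Phi,\qquad \Phi=\Psi+\kappa R^F .
\]
By \eqref{e:lambda} and \eqref{e:cliff},
\begin{equation}\label{e:Phi}
I^\perp\Phi I=2P(\ov u_j,\ov u_k)\ve_{kj}I
-\tfrac14dT_{as}(\ov u_i,\ov u_j,\ov u_k,\ov u_l)\ve_{li}\ve_{kj}I .
\end{equation}

The form $\omega$ is coclosed, because $*\omega=\pm\omega^{n-1}/(n-1)!$.
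Hence the tensor
$u_m\otimes\ov u_m=\frac12e_\mu\otimes(e_\mu+\ii\,\bJ e_\mu)$ is
divergence free, and every $1$-form $\theta$ satisfies
\begin{equation}\label{e:div}
(\nabla^{TX}_{u_m}\theta)(\ov u_m)
=\operatorname{div}\big(\theta(\ov u_m)u_m\big).
\end{equation}
Writing $(\cdot,\cdot)$ for the $L^2$-product, we may therefore integrate
by parts to get
\begin{equation}\label{e:form}
(H\xi,\eta)=2(\nabla_{\ov u_m}\xi,\nabla_{\ov u_m}\eta)
+\big((4\pi pN+\Phi)\xi,\eta\big).
\end{equation}

\subsection{Derivatives of the projection}
Since $I^2=I$, the endomorphism $\nabla_UI$ exchanges the images of $I$
and $I^\perp$. Put
\[
A(U)=(\nabla_UI)I=I^\perp(\nabla_UI),\qquad
\tau_{jk}(U)=\big\langle(\nabla^B_U\bJ)\ov u_j,\ov u_k\big\rangle .
\]

\begin{lemma}\label{l:dI}
We have $(\nabla_UN)I=-2A(U)$, $[N,A(U)]=2A(U)$ and
\begin{align}
A(U)&=\tfrac{\ii}2\,\tau_{jk}(U)\ve_{kj}I,\label{e:A}\\
I^\perp(\nabla^2_{u_m,\ov u_m}I)I
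&=\tfrac{\ii}2\big\langle(\nabla^B\nabla^B\bJ)_{(u_m,\ov u_m)}
\ov u_j,\ov u_k\big\rangle\ve_{kj}I\notag\\
&\qquad-\tfrac14\tau_{il}(u_m)\tau_{jk}(\ov u_m)\ve_{li}\ve_{kj}I.
\label{e:ddI}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $NI=0$ once and twice, we find
\begin{align*}
NA(U)&=-(\nabla_UN)I,\\
N(\nabla^2_{U,V}I)I&=-(\nabla^2_{U,V}N)I
-(\nabla_UN)A(V)-(\nabla_VN)A(U).
\end{align*}
Here $\nabla_UN=-\ii\,\lambda(\nabla^B_U\bJ)$ and
$\nabla^2_{U,V}N=-\ii\,\lambda((\nabla^B\nabla^B\bJ)_{(U,V)})$, and
$\nabla^B_U\bJ$ anticommutes with $\bJ$. Insert \eqref{e:lambda}, apply
$I^\perp$, and divide by the eigenvalue of $N$. This eigenvalue is $2$ on
the image of $\ve_{kj}I$ and $4$ on that of $\ve_{li}\ve_{kj}I$.
\end{proof}

\section{The blocks of $\bb_1$ other than $I\bb_1I$}\label{s:blocks}

In this section we compute $I^\perp\bb_1I$ and $I^\perp\bb_1I^\perp$.
Throughout, $s$ is an element of $\Ker H$ of norm one. The symbol
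$O(p^r)$ stands for a number, or a section in $L^2$-norm, bounded by
$Cp^r$ with $C$ independent of $p$ and $s$. The letter $M$ denotes a
smooth section of $\End(F)$, and $U$, $V$ denote smooth complex vector
fields, all independent of $p$. Contracted expressions such as
$A(\ov u_m)\nabla_{u_m}$ are globally defined, and a partition of unity
writes them as finite sums of terms involving only such $M$, $U$, $V$.

\subsection{A commutator}

\begin{lemma}\label{l:comm}
If $\bJ U=\pm\ii\,U$, then
\begin{equation}\label{e:comm}
\begin{split}
[H,M\nabla_U]={}&4\pi p\Big(\big([N,M]\pm M\big)\nabla_U
-M(\nabla_UN)\Big)\\
&-2(\nabla_{e_\mu}M)\nabla^2_{e_\mu,U}
-2M\nabla^2_{e_\mu,\nabla^{TX}_{e_\mu}U}+\mathcal{O},
\end{split}
\end{equation}
where $\mathcal{O}$ has order one in $\nabla$, with coefficients
independent of $p$.
\end{lemma}

\begin{proof}
With $R=pR^L+R^F$, the Ricci identity gives
\[
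[\Delta,\nabla_U]=2R(U,e_\mu)\nabla_{e_\mu}+(\nabla_{e_\mu}R)(U,e_\mu)
-2\nabla^2_{e_\mu,\nabla^{TX}_{e_\mu}U}+\nabla_{U'},
\]
where the vector field $U'$ depends only on $U$ and $g^{TX}$. Now
$R^L(U,e_\mu)e_\mu=\pm2\pi U$, and $R^L$ is coclosed. Combine this with
$[\Delta,M]=-2(\nabla_{e_\mu}M)\nabla_{e_\mu}+(\Delta M)$ and
\eqref{e:lich}.
\end{proof}

\begin{lemma}\label{l:est}
We have $\nabla_Us=O(1)$ for $U\in T''$, $\nabla s=O(p^{1/2})$ and
$\nabla^2s=O(p)$. Moreover, for all $U$ and $V$,
\begin{equation}\label{e:mom}
\begin{split}
(M\nabla^2_{U,V}s,s)&=-(M\nabla_Vs,\nabla_{\ov U}s)+O(p^{1/2})\\
&=-2\pi p\big(\langle U,u_m\rangle\langle V,\ov u_m\rangle Ms,s\big)
+O(p^{1/2}).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The first bound is \eqref{e:form} with $\xi=\eta=s$, as $N\geqslant0$.
By \eqref{e:lich}, $\|\nabla\xi\|^2\leqslant(H\xi,\xi)+Cp\|\xi\|^2$, and
$\xi=s$ gives the second bound. For $\xi=\nabla_Us$, Lemma \ref{l:comm}
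gives $\|H\xi\|\leqslant C(p^{3/2}+\|\nabla^2s\|)$. Summing over finitely
many fields $U$ that span $T'$ and $T''$, we get
$\|\nabla^2s\|^2\leqslant C(p^2+p^{1/2}\|\nabla^2s\|)$, whence the third
bound.

The first line of \eqref{e:mom} is an integration by parts. It is
$O(p^{1/2})$ if $V\in T''$ or $U\in T'$. The remaining case $U\in T''$,
$V\in T'$ follows from
$\nabla^2_{U,V}=\nabla^2_{V,U}-2\pi p\langle U,V\rangle+R^F(U,V)$.
\end{proof}

For a differential operator $B$ put $\av(B)=p^{-n}\sum_s(Bs,s)$, where
$s$ runs over an orthonormal basis of $\Ker H$. By \eqref{e:exp}, the sum
has $O(p^n)$ terms and
\begin{equation}\label{e:av}
\av(M)=\int_X\Tr\big[M(I+p^{-1}\bb_1)\big]dv_X+O(p^{-2}).
\end{equation}

\begin{lemma}\label{l:current}
If $U\in T''$, then
$\av(M\nabla_U)=\frac23\int_X\Tr[MA(U)]\,dv_X+O(p^{-1/2})$.
\end{lemma}

\begin{proof}
By linearity we may assume $[N,M]=\nu M$, with $\nu$ an even integer.
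Insert \eqref{e:comm} into the identity $([H,M\nabla_U]s,s)=0$. By
\eqref{e:mom}, both second order terms contribute $O(p^{1/2})$. Indeed
$\langle U,\ov u_m\rangle=0$, and so also
$\langle\nabla^{TX}_{u_m}U,\ov u_m\rangle=0$, by \eqref{e:div} for
$\theta=\langle U,\cdot\rangle$. Dividing by $4\pi p$ and averaging, we
get
\[
(\nu-1)\,\av(M\nabla_U)=\av\big(M(\nabla_UN)\big)+O(p^{-1/2})
=-2\int_X\Tr[MA(U)]\,dv_X+O(p^{-1/2}).
\]
Here $\nu\neq1$, and $\Tr[MA(U)]$ vanishes unless $\nu=-2$, because
$[N,A(U)]=2A(U)$.
\end{proof}

\subsection{The two blocks}

\begin{prop}\label{p:off}
We have
\begin{equation}\label{e:off}
4\pi N\bb_1I=I^\perp\big(\tfrac43\nabla^2_{u_m,\ov u_m}I-\Phi\big)I .
\end{equation}
Consequently $\pi I^\perp\bb_1I=\mathcal{B}$.
\end{prop}

\begin{proof}
Expand $0=(Hs,M^*s)-(HMs,s)$ by \eqref{e:form}. The terms with two
derivatives of $s$ cancel, and averaging leaves
\[
\av\big([M,4\pi pN+\Phi]\big)
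=-2\,\av\big((\nabla_{u_m}M)\nabla_{\ov u_m}\big)
+2\,\ov{\av\big((\nabla_{u_m}M^*)\nabla_{\ov u_m}\big)} .
\]
By Lemma \ref{l:current} and \eqref{e:div},
$\av((\nabla_{u_m}M)\nabla_{\ov u_m})$ tends to
$-\frac23\int_X\Tr[MZ]\,dv_X$, where
\[
Z=(\nabla_{u_m}A)(\ov u_m)
=(\nabla^2_{u_m,\ov u_m}I)I+(\nabla_{\ov u_m}I)(\nabla_{u_m}I).
\]
The limit of the left side is given by \eqref{e:av}, since $[N,I]=0$. As
$M$ is arbitrary,
\[
4\pi[N,\bb_1]+[\Phi,I]=\tfrac43(Z-Z^*).
\]
Multiply by $I^\perp$ on the left and by $I$ on the right. The second term
of $Z$ commutes with $I$, so $IZI^\perp=0$, and \eqref{e:off} follows.

Now insert \eqref{e:Phi} and \eqref{e:ddI}. Dividing the terms in
$\ve_{kj}I$ by $8$ and those in $\ve_{li}\ve_{kj}I$ by $16$ gives
\eqref{e:B}.
\end{proof}

\begin{prop}\label{p:perp}
We have
\begin{equation}\label{e:perp}
\pi I^\perp\bb_1I^\perp=\tfrac1{18}A(\ov u_m)A(\ov u_m)^*
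=\tfrac1{72}\,\tau_{il}(\ov u_m)\ov{\tau_{jk}(\ov u_m)}\,
\ve_{li}I\ve_{kj}^* .
\end{equation}
\end{prop}

\begin{proof}
Put $w=A(\ov u_m)\nabla_{u_m}s=O(p^{1/2})$. By Lemmas \ref{l:dI},
\ref{l:comm} and \ref{l:est},
\begin{align*}
Hw&=12\pi p\,w+O(p),\\
I^\perp HI^\perp s&=-I^\perp[H,I]s
=2A(e_\mu)\nabla_{e_\mu}s+O(1)=2w+O(1).
\end{align*}
So $\xi=I^\perp s-w/(6\pi p)$ satisfies $I^\perp\xi=\xi$ and
$I^\perp H\xi=O(1)$. By \eqref{e:form},
$(H\xi,\xi)\geqslant(8\pi p-C)\|\xi\|^2$, and hence $\xi=O(p^{-1})$. With
\eqref{e:mom} this gives
\begin{align*}
(MI^\perp s,I^\perp s)&=\frac{(Mw,w)}{36\pi^2p^2}+O(p^{-3/2})\\
&=\frac1{18\pi p}\big(A(\ov u_m)^*MA(\ov u_m)s,s\big)+O(p^{-3/2}).
\end{align*}
Average and apply \eqref{e:av} to both sides. This proves the first
equality, and the second is \eqref{e:A}.
\end{proof}

\section{The trace of $\bb_1$}\label{s:trace}

In this section we prove that the section
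\[
\delta=\pi\Tr|_{\Lambda^q(T^{*(0,1)}X)}[\bb_1]-\sigma
\]
of $\End(E)$ vanishes, and we deduce Theorem \ref{t:main}.

\subsection{Variation of the negative subbundle}
Once one choice $W_0$ is fixed, the possible subbundles $W$ are the
graphs of the maps $W_0\to W_0^\perp$ of pointwise norm less than $1$.
These maps form a convex set. So any two choices are joined by a smooth
path, and the germ of a choice at a point extends to $X$.

\begin{prop}\label{p:indep}
The section $\delta$ does not depend on $W$.
\end{prop}

\begin{proof}
We may assume $0<q<n$. Let $W_t$ be a smooth path, and denote
$\partial_t$ by a dot. Let $f$ be a Hermitian section of $\End(E)$, and
put $h^E_y=h^E(e^{yf}\cdot,\cdot)$ for $y\in\mathbb{R}$. Since $dv_X$ is
fixed, the $L^2$-product on $(0,q)$-forms varies by
\[
\partial_y(\xi,\eta)=(f\xi,\eta),\qquad
\partial_t(\xi,\eta)=(G\xi,\eta),\qquad
G=\ii\,\dot\Theta(v_a,\ov v_b)\,\ov v^b\wedge i_{\ov v_a}.
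\]
We have $\dot\Theta=\omega(J\cdot,\dot\bJ\cdot)$, and $\dot\bJ$
anticommutes with $\bJ$. Hence $\dot\Theta(u_a,\ov u_b)=0$, and
\begin{equation}\label{e:G}
G=\ii\,\big(\dot\Theta(\ov u_j,\ov u_k)\ve_{kj}
+\dot\Theta(u_k,u_j)\ve_{kj}^*\big).
\end{equation}

Fix a basis of $H^{0,q}(X,L^p\otimes E)$, and let $\Gamma(y,t)$ be the
logarithm of the Gram determinant of its harmonic representatives. These
depend smoothly on $(y,t)$. Their derivatives are $\ov\partial$-exact,
hence orthogonal to the harmonic forms. Therefore
$\partial_y\Gamma=p^n\av(f)$ and $\partial_t\Gamma=p^n\av(G)$. By Theorem
\ref{t:exp}, the coefficient of $p^{n-1}$ in
$\partial_t\partial_y\Gamma=\partial_y\partial_t\Gamma$ reads
\begin{equation}\label{e:recip}
\partial_t\int_X\Tr[f\bb_1]\,dv_X=\partial_y\int_X\Tr[G\bb_1]\,dv_X .
\end{equation}

The right side is known from Section \ref{s:blocks}. Indeed, $G$ changes
the eigenvalue of $N$ by $\pm2$, while $I\bb_1I$ and
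$I^\perp\bb_1I^\perp$ commute with $N$. So only
$\mathcal{B}+\mathcal{B}^*$ contributes, and there only the term $R^E$ of
$P$ depends on $y$. With $\rho=\partial_y\Tr[R^E]=\ov\partial\partial\Tr[f]$,
formulas \eqref{e:B} and \eqref{e:G} give
\begin{align*}
\pi\,\partial_y\Tr[G\bb_1]
&=-\tfrac{\ii}4\big(\dot\Theta(u_k,u_j)\rho(\ov u_j,\ov u_k)
+\dot\Theta(\ov u_j,\ov u_k)\rho(u_k,u_j)\big)\\
&=-\tfrac{\ii}8\,\kappa^2(\dot\Theta\wedge\rho).
\end{align*}
By the last identity of \eqref{e:contr} and Stokes' theorem,
\eqref{e:recip} becomes
\[
\pi\,\partial_t\int_X\Tr[f\bb_1]\,dv_X
=\frac{\ii}8\int_X\Tr[f]\,\kappa^2(\partial\ov\partial\dot\Theta)\,dv_X
=\frac1{16}\,\partial_t\int_X\Tr[f]\,\kappa^2dT_{as}\,dv_X .
\]
Take $y=0$. Since $f$ is arbitrary, and $\kappa R^E$, $\kappa R^{\det}$ do
not depend on $t$, we get $\dot\delta=0$.
\end{proof}

\subsection{Invariance}

\begin{lemma}\label{l:inv}
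There are a matrix $C_1$ and a linear map $C_2$ on matrices, depending
only on $n$, $q$ and the rank of $E$, such that
$\delta=(\kappa R^{\det})\,C_1+C_2(\kappa R^E)$ in every unitary frame
of $E$.
\end{lemma}

\begin{proof}
Fix $x_0\in X$ and a unitary basis of $E_{x_0}$. Choose holomorphic
coordinates $z$ centred at $x_0$, a holomorphic frame of $L$, and a
holomorphic frame of $E$ extending the basis, in which the metrics are
$e^{-\phi}$ and $h$ with
\begin{equation}\label{e:normal}
\phi=2\pi\Big(\sum_k|z_k|^2-\sum_j|z_j|^2\Big)+O(|z|^4),\qquad
h=1+O(|z|^2).
\end{equation}
This is Bochner's normalization, and it works in any signature. A change
of frames removes the low order terms that are holomorphic or
antiholomorphic. A quadratic change of coordinates removes the other
cubic terms of $\phi$, because $\omega$ is non-degenerate. Let $\phi_d$
and $h_d$ be the Taylor terms of degree $d$.

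By Proposition \ref{p:indep}, we may take $W$ to be spanned by the
$\partial/\partial z_j$ near $x_0$. Then $g^{TX}$ is a fixed rational
function of the complex Hessian of $\phi$. By Theorem \ref{t:exp},
$\delta(x_0)$ is a universal polynomial in the coefficients of finitely
many $\phi_d$ with $d\geqslant4$ and $h_d$ with $d\geqslant2$. All values
of these variables occur: we can add to $\phi$ and $h$ such terms times a
cut-off function of small support, and this changes $\omega$ and $h$
arbitrarily little.

Replace $L$ by $L^2$. Then $g^{TX}$ is doubled, and $P^{0,q}_p$ becomes
$2^{-n}P^{0,q}_{2p}$. So $\bb_1$, $\sigma$ and $\delta$ are halved. In the
new normal coordinates $\sqrt2\,z$, the terms $\phi_d$ and $h_d$ are
multiplied by $2^{1-d/2}$ and $2^{-d/2}$. It follows that $\delta(x_0)$ is
a linear function of $(\phi_4,h_2)$.

A linear change of coordinates in $U(q,n-q)$ preserves \eqref{e:normal}.
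It changes our choice of $W$ but not $\delta$, by Proposition
\ref{p:indep}. So this linear function is $U(q,n-q)$-invariant. Now the
invariant linear forms on polynomials of degree $2d$ form a line. Indeed,
invariance under $z\mapsto e^{\ii\vartheta}z$ leaves only the bidegree
$(d,d)$. The polynomials of this bidegree form the representation
$\End(S^d\mathbb{C}^n)$, and Schur's lemma applies because
$S^d\mathbb{C}^n$ is irreducible. The line is spanned by $\square^d$,
where
$\square=\partial_{z_k}\partial_{\ov z_k}-\partial_{z_j}\partial_{\ov z_j}$.
Finally, at $x_0$ we have $\kappa R^{\det}=-\frac1{2\pi}\square^2\phi_4$
and $\kappa R^E=-\square h_2$.
\end{proof}

\subsection{Products of projective lines}

\begin{prop}\label{p:trace}
We have $\delta=0$.
\end{prop}

\begin{proof}
Take $X=(\mathbb{CP}^1)^n$, $L=\boxtimes_a\mathcal{O}(\ell_a)$ with
$\ell_j<0<\ell_k$, and $E=\boxtimes_a\mathcal{O}(d_a)$, with the
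Fubini-Study metrics. Let $W$ be tangent to the first $q$ factors. Then
\[
T_{as}=0,\qquad \kappa R^E=2\pi\sum_a\frac{d_a}{\ell_a},\qquad
\kappa R^{\det}=4\pi\sum_a\frac1{\ell_a}.
\]
By homogeneity, $\Tr[P^{0,q}_p(x,x)]$ is constant. By the K\"unneth
formula it is equal, for large $p$, to
\[
\frac{\dim H^{0,q}(X,L^p\otimes E)}{\operatorname{vol}(X)}
=\prod_a\frac{|\ell_ap+d_a+1|}{|\ell_a|}
=p^n+p^{n-1}\sum_a\frac{d_a+1}{\ell_a}+O(p^{n-2}).
\]
So $\delta=0$ for these line bundles $E$, and hence for their direct sums.
Taking $E$ trivial and $\sum_a1/\ell_a\neq0$ in Lemma \ref{l:inv} gives
$C_1=0$. As the direct sum and its unitary frame vary, the matrices
$\kappa R^E$ span all matrices. Hence $C_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The trace formula is Proposition \ref{p:trace}. By Proposition
\ref{p:off} and the self-adjointness of $\bb_1$, the off-diagonal blocks
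of $\pi\bb_1$ are $\mathcal{B}$ and $\mathcal{B}^*$. By Proposition
\ref{p:perp}, $\pi I^\perp\bb_1I^\perp$ is the last term of
\eqref{e:main}. Its trace over $\Lambda^q(T^{*(0,1)}X)$ is
\[
\frac1{72}\sum_{m,j,k}
\big|\langle(\nabla^B_{u_m}\bJ)u_j,u_k\rangle\big|^2
=\frac1{144}\sum_{a,b}\big|(\nabla^B_{u_a}\bJ)u_b\big|^2,
\]
because $\nabla^B_U\bJ$ is skew, commutes with $J$ and anticommutes with
$\bJ$. Since $\det(\ov W^*)$ has rank one, $\pi I\bb_1I$ is $I$ times the
difference between $\sigma$ and this trace. This proves \eqref{e:main}.
\end{proof}

\end{document}
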